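# Equality in the five canonical term models is decidable through logical relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a given set of constants, two closed simply typed λ-terms are extensionally equal when they give the same result on all closed arguments. Five canonical sets of constants account for all the nontrivial theories that arise in this way. Equality is known to be decidable in the first and in the last of the corresponding term models.

We prove that it is decidable in the three others, where results are numerals, words, and words with locally bound letters. Hence extensional equality of constant-free terms is decidable whatever constants the arguments may use.

The proof adapts the squeezing argument of Moreau and Nguyễn. Definable maps to and from a family of flat types reduce the problem to finitely many identities in a free group, which are then decided using finite simple groups and finite fields.

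## 1 Introduction

Two functional programs are usually considered equal when no input tells them apart. In the simply typed λ-calculus over one base type $o$, this relation depends on the constants from which inputs may be built. Closed terms modulo this relation form the *term model* of the set of constants.

Building on work of Statman [13, 14], Barendregt, Dekkers and Statman [2, §3.5] show that five signatures give all the nontrivial theories of term models:

- $C_1=\{c:o,\ d:o\}$, where a result is one of two values;
- $C_2=\{f:o\to o,\ c:o\}$, where it is a numeral;
- $C_3=\{f,g:o\to o,\ c:o\}$, where it is a word;
- $C_4=\{\Phi:((o\to o)\to o)\to o,\ c:o\}$, where it is a word whose letters are bound by $\Phi$;
- $C_5=\{b:o\to o\to o,\ c:o\}$, where it is a binary tree.

Equality is decidable at both ends of this list. Over $C_5$ it is βη-conversion. Over $C_1$ each type has finitely many classes, and Padovani [11] showed how to compute them.

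Neither method applies in between. These three models are infinite, and they identify distinct normal forms. Nor is decidability to be expected on general grounds: equivalence is undecidable for finitary PCF [8], and so is tree equivalence of higher-order recursion schemes [16]. To our knowledge, the following question has remained open: *is equality decidable in the term models of $C_2$, $C_3$ and $C_4$?*

**Contributions and proof methods.** We answer yes in all three cases.

- **Theorem 6.2:** equality is decidable over $C_3$, and over every unary signature with at least two letters.
- **Theorem 7.4:** equality is decidable over $C_2$, and over every unary signature with one letter.
- **Theorem 8.1:** equality is decidable over $C_4$.

The method comes from the study of regular languages of λ-terms by Moreau and Nguyễn [10]. They connect every type to a canonical one by definable maps in both directions, and control these maps with a logical relation. The induction on types then reduces to a few cases, the main one being the arrow between two canonical types. They call this *squeezing*, and use it to turn finite semantic data into λ-terms.

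Their canonical types encode finite sets. Ours combine finite control with higher-order data over a group. Inverses let a term inspect an argument and then cancel the output of the inspection. The original calculus has no inverses, but in each finite group an inverse is a power, and powers are λ-definable.

**Related work.** Loader [7] and Schmidt-Schauß [12] proved results close to Padovani's for unary PCF. Laird [6] uses definable retractions onto first-order types in a calculus without output. Lemma 3.5 is a counterpart with output of that construction, and our operator $\mathsf{test}$ is a relative of the `catch` of Cartwright and Felleisen [4]. Asada and Kobayashi [1] also separate control from output, for word grammars.

Section 5 follows the tradition of the completeness theorems of Friedman [5] and Statman [14], and of the combination of algebraic theories with λ-calculus [3]. The category of Section 7 resembles those used for automatic differentiation [15].

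**Plan of the paper.** Section 2 defines the problem. Section 3 squeezes simple types into flat types, and Section 4 derives a reduction to identities in free groups. Section 5 gives an algorithm for higher-order identities in finite algebras. Sections 6, 7 and 8 treat words, numerals and bound letters. Three routine proofs are in the appendices.

## 2 Term models

#### Syntax and semantics

Simple types are generated by $A,B::=o\mid A\to B$. Our auxiliary calculi also have finite products and further base types. We write $t_1,t_2$ for the projections of a pair.

Every term has a computable long βη-normal form. This form is product-free whenever the types of the term, of its free variables and of its constants are. In a *set model*, arrows denote full function spaces.

A *logical relation* is given at base types, extends componentwise to products, and relates two functions when they send related arguments to related results. Its *fundamental lemma* says that, if the two interpretations of each constant are related, then so are those of each term in related environments.

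#### Extensional equality

**Definition 2.1.** A *signature* $\Sigma$ is a finite set of simply typed constants over which there is a closed term of type $o$. For closed terms $M,N:A_1\to\dots\to A_m\to o$ over $\Sigma$, we write $M\approx_\Sigma N$ if
$$M\,Q_1\cdots Q_m=_{\beta\eta}N\,Q_1\cdots Q_m\qquad\text{for all closed }Q_j:A_j\text{ over }\Sigma .$$
A signature is *unary* if it consists of a set $\Delta$ of *letters* of type $o\to o$ and a nonempty set $E$ of constants of type $o$.

**Example 2.2.** Equations of the following kind separate the models; compare [2, §3.5]. Over $C_2$, a closed term of type $o\to o$ is a constant function or a power of $f$. Therefore
$$\lambda xyz.\,x(y(x(y\,z)))\ \approx_{C_2}\ \lambda xyz.\,x(y(y(x\,z))),$$
and this fails over $C_3$. Next,
$$\lambda Fz.\,F(\lambda x.\,x(F(\lambda y.\,y(x\,z))))\ \approx_{C_3}\ \lambda Fz.\,F(\lambda x.\,x(F(\lambda y.\,y(y\,z)))).$$
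Indeed, each argument $h$ given to $F$ here sends a constant function to its value. On such arguments, a closed $F$ over $C_3$ is either constant or of the form $h\mapsto u(h\,v)$ for fixed words $u,v$. In the second case both sides print $uvuvv$. Over $C_4$, the argument $\Phi$ separates them.

We use the following known results only in Section 8.

**Theorem 2.3** ([2, §3.5]).

1. If $M\approx_{C_4}N$ at type $A$, then $T\,M=_{\beta\eta}T\,N$ for every closed $T:A\to o$ over $C_4$.
2. The relation $\approx_{C_5}$ is βη-conversion.
3. On constant-free terms, each $\approx_\Sigma$ either relates all terms of the same type or coincides with one of $\approx_{C_1},\dots,\approx_{C_5}$.

## 3 Squeezing simple types into flat types

#### A calculus with a group of outputs

Over a unary signature, a computation prints a word and then takes an exit. We introduce a base type $W$ for what is printed.

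**Definition 3.1.** *Data types* $X,Y,Z$ are built from $W$ with $\to$, $\times$ and $1$. An *exit type* has the form $X\to o$. A *procedure type* has the form
$$P(Y;X_1,\dots,X_n)\ :=\ Y\to(X_1\to o)\to\dots\to(X_n\to o)\to o\qquad(n\ge0).$$
A *flat type* is a finite product of procedure types. A context is *basic* if its variables have data types or exit types.

The calculus $\mathcal L$ has base types $o$ and $W$, and the following constants:

- the unit, product and inverse of a group on $W$;
- an action of type $W\to o\to o$, written $w\cdot t$;
- for each $P=P(Y;\vec X)$, a constant $\mathsf{test}:P\to P(Y;\vec Z)$, where $Z_i:=Y\to W\times X_i$.

A *data term* is a term that involves only data types and the group operations. We put
$$\mathsf{ret}_i:=\lambda\varphi\,y\,\vec k.\ (\varphi\,y)_1\cdot k_i\,(\varphi\,y)_2\quad:\quad Z_i\to P .$$

Each group $G$ gives a set model. Here $W$ denotes $G$, the type $o$ denotes $G\times\mathbb N$, and $G$ acts by left multiplication on the first component.

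An element $x$ of type $P$ is *returning* if $x=\mathsf{ret}_i\,\varphi$ for some $i$ and $\varphi$. It is *escaping* if $x\,y\,\vec k$ does not depend on $\vec k$. The two cases exclude each other. In the first, $i$ and $\varphi$ are unique: constant functions $\vec k$ reveal $i$ and $(\varphi\,y)_1$, and indicator functions reveal $(\varphi\,y)_2$. We define
$$\mathsf{test}\ x\ y\ \vec l\ :=\ \begin{cases}l_i\,\varphi&\text{if }x=\mathsf{ret}_i\,\varphi,\\ x\ y\ \bot\cdots\bot&\text{if $x$ is not returning,}\end{cases}$$
where $\bot$ is the constant function with value $(1,0)$. Thus $\mathsf{test}$ silently hands over a description of a returning procedure, and it runs an escaping one.

We write $t\doteq t'$ if $t$ and $t'$ have the same value for every group and every environment.

**Lemma 3.2.** Let $\Gamma$ be a basic context.

1. Given $\Gamma\vdash t:o$, one can compute an exit variable $k$ of $\Gamma$ and data terms $w,u$ in $\Gamma$ with $t\doteq w\cdot k\,u$.
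2. Let $\Gamma,x:P\vdash t:o$ with $P$ a procedure type, and let $j$ be a fresh exit variable. Either the value of $t$ never depends on $x$, or $t[x:=\lambda y\,\vec k.\,j\,y]\doteq w\cdot j\,u$ for some data terms $w,u$ in $\Gamma$.

The proof is in Appendix A. Applying part 1 to $x\,y\,\vec k$ shows that every term $x$ of procedure type in $\Gamma$ satisfies
$$x\doteq\mathsf{ret}_i\,\varphi\ \text{ with $\varphi$ a data term,}\qquad\text{or}\qquad x\doteq\lambda y\,\vec k.\ w\cdot e\,u\ \text{ with }e\in\Gamma. \tag{1}$$
In particular, its value is always returning or escaping.

#### The squeezing argument

**Definition 3.3.** We define a relation $\sim$ between terms of the same type in a basic context. It is $\doteq$ at $o$ and $W$, and it is componentwise at products. At arrow types, $t\sim t'$ means that $t\,u\sim t'\,u'$ whenever $u\sim u'$ in a basic extension of the context.

We write $A\lhd B$ if there are closed terms $s:A\to B$ and $r:B\to A$ of $\mathcal L$ with $r\circ s\sim\mathrm{id}$.

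**Lemma 3.4.** The relation $\sim$ is an equivalence relation containing $\doteq$, and it equals $\doteq$ at procedure types. The relation $\lhd$ is transitive and contains the βη-isomorphisms. If $A\lhd U$ and $B\lhd V$, then $A\times B\lhd U\times V$ and $(A\to B)\lhd(U\to V)$. The witnesses are computable from the given ones.

The proof is in Appendix B. As in [10], what remains is the arrow between two canonical types.

**Lemma 3.5.** For procedure types $P$ and $P'$, one can compute a flat type $U$ and witnesses for $(P\to P')\lhd U$.

*Proof.* Let $P=P(Y;X_1,\dots,X_n)$, $P'=P(Y';\vec X')$ and $Z_i=Y\to W\times X_i$. Take
$$U:=P(Y';\vec X',Y)\times\prod_{i=1}^nP(Y'\times Z_i;\vec X').$$
Define $s\,D:=\langle D_0,\dots,D_n\rangle$, where
$$D_0\ y'\ \vec k'\ j:=D\ (\lambda y\,\vec k.\,j\,y)\ y'\ \vec k',\qquad D_i\ \langle y',\varphi\rangle\ \vec k':=D\ (\mathsf{ret}_i\,\varphi)\ y'\ \vec k' .$$
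In the other direction, define $r\,\langle D_0,\dots,D_n\rangle\ x\ y'\ \vec k':=\mathsf{test}\ q\ \langle\rangle\ m_1\cdots m_n$, where $q:P(1;\vec Z)$ and the $m_i$ are given by
$$q\ \langle\rangle\ \vec l:=D_0\ y'\ \vec k'\ (\lambda y.\,\mathsf{test}\ x\ y\ \vec l),\qquad m_i\,\psi:=D_i\ \langle y',(\psi\,\langle\rangle)_2\rangle\ \vec k' .$$
Informally, $r$ runs $D$ up to its first call to $x$. If that call returns, then $r$ has learnt $x$, so it discards the output and starts again with $D_i$.

Let $D$ and $x$ be terms in a basic context, and let $y',\vec k'$ be fresh variables. By Lemma 3.4, it suffices to prove $r\,(s\,D)\,x\,y'\,\vec k'\doteq D\,x\,y'\,\vec k'$. We use the alternative (1).

Suppose that $x$ is escaping, so that $x\doteq\lambda y\,\vec k.\,h\,y$ for some $h$. Then $\mathsf{test}\,x\,y\,\vec l\doteq h\,y$, and so $q\,\langle\rangle\,\vec l\doteq D\,x\,y'\,\vec k'$. Hence $q$ is escaping, and testing it gives this value.

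Suppose that $x\doteq\mathsf{ret}_i\,\varphi$. Then $q\,\langle\rangle\,\vec l\doteq D\,(\lambda y\,\vec k.\,l_i\,\varphi)\,y'\,\vec k'$. Apply Lemma 3.2(2) to $D\,x_0\,y'\,\vec k'$, with $x_0$ a fresh variable.

- If the value never depends on $x_0$, then again $q\,\langle\rangle\,\vec l\doteq D\,x\,y'\,\vec k'$, and we conclude as before.
- Otherwise $q\,\langle\rangle\,\vec l\doteq w\cdot l_i\,\varphi$ for a data term $w$. So $q\doteq\mathsf{ret}_i(\lambda\_.\langle w,\varphi\rangle)$, and testing it gives $D_i\,\langle y',\varphi\rangle\,\vec k'\doteq D\,x\,y'\,\vec k'$. ∎

**Theorem 3.6.** For every finite product $A$ of simple types, one can compute a flat type $U$ and witnesses for $A\lhd U$.

*Proof.* The type $o$ is isomorphic to $P(1;\,)$, and flat types are closed under products. By Lemma 3.4, it remains to treat $U\to V$ for flat $U$ and $V$. By currying and iteration, we may assume that $U$ is a single procedure type. Then $U\to V$ is isomorphic to a product of types covered by Lemma 3.5. ∎

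## 4 From flat types back to λ-terms

#### Removing the new constants over a finite group

Fix a finite group $G$ of order $\nu$. For a type $A$ of $\mathcal L$, put $A^\circ:=A[W:=o\to o]$. In the set model of $G$, let $\Vdash$ be the logical relation between elements of type $A$ and of type $A^\circ$ which is equality at $o$ and relates $g\in G$ only to $z\mapsto g\cdot z$.

**Lemma 4.1.** The constants of $\mathcal L$ can be replaced by closed constant-free terms so that the resulting translation $t\mapsto t^\circ$ has the following property. If $t$ has type $o$ in a basic context, then $t$ and $t^\circ$ have the same value in related environments.

*Proof.* Translate the unit by the identity, the product by composition, the inverse by $w\mapsto w^{\nu-1}$, and the action by application. These constants are related to their translations. So the fundamental lemma applies to data terms.

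For each data type $X$ there is a closed data term $\mathsf{ev}_X:((X\to W)\to W)\to X$ with $\mathsf{ev}_X(\lambda\kappa.\,\kappa\,\xi)=_{\beta\eta}\xi$. Take
$$\mathsf{ev}_W\,H:=H(\lambda\xi.\xi),\qquad \mathsf{ev}_{Z\to X}\,H:=\lambda z.\,\mathsf{ev}_X(\lambda\kappa.\,H(\lambda\xi.\,\kappa(\xi\,z))),$$
and treat products in the same way, with projections in place of application to $z$. Now define
$$\begin{aligned}
\mathsf{out}\ y&:=\lambda z.\ x\ y\ (\lambda\_.z)\cdots(\lambda\_.z),\\
\psi_i\ y&:=\big\langle\mathsf{out}\ y,\ \mathsf{ev}_{X_i}^\circ\big(\lambda\kappa\,z.\ (\mathsf{out}\ y)^{\nu-1}(x\ y\ \vec k)\big)\big\rangle,\\
\mathsf{test}^\circ\ x\ y\ \vec l&:=(\mathsf{out}\ y)^{\nu-1}\big(x\ y\ (\lambda\_.\,l_1\psi_1)\cdots(\lambda\_.\,l_n\psi_n)\big).
\end{aligned}$$
In the second line, $k_i$ is $\lambda\xi.\,\kappa\,\xi\,z$ and the other components of $\vec k$ are $\lambda\_.z$.

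We claim that $\mathsf{test}\,x\,y\,\vec l=\mathsf{test}^\circ x^\circ y^\circ\vec l^{\,\circ}$ for related arguments, provided that $x$ is returning or escaping. Two constant functions with the same value in $o$ are related, so $x\,y$ and $x^\circ y^\circ$ agree on such functions. This proves the claim when $x$ is escaping.

Let $x=\mathsf{ret}_i\,\varphi$. Take any $v\Vdash v^\circ$ of type $Y$, and write $\varphi\,v=(g,\xi)$. Then $g\Vdash\mathsf{out}\,v^\circ$. For $\kappa\Vdash\kappa^\circ$, the body of the argument of $\mathsf{ev}^\circ$ has value
$$g^{\nu-1}g\,\kappa(\xi)\cdot z=\kappa(\xi)\cdot z .$$
This argument is therefore related to $\lambda\kappa.\,\kappa\,\xi$, which gives $\varphi\Vdash\psi_i$. Taking $v=y$, we obtain $\mathsf{test}^\circ x^\circ y^\circ\vec l^{\,\circ}=g^\nu\cdot l_i^\circ\psi_i=l_i\,\varphi$. The claim follows.

The translation preserves βη-conversion, so we may prove the lemma by induction on the long normal form of $t$. This form is $k\,u$, or $w\cdot t'$, or
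$$\mathsf{test}\ (\lambda y\,\vec k.\,t_0)\ u\ (\lambda\varphi.\,t_1)\cdots(\lambda\varphi.\,t_n),$$
with $u,w$ data terms. The first two cases are immediate. In the third, the arguments are related to their translations by the induction hypothesis. The first argument is returning or escaping by (1), so the claim applies. ∎

#### Reduction to group identities

Fix a unary signature $(\Delta,E)$. We regard it as a basic context, with a variable $a:W$ for each letter and an exit variable of type $1\to o$ for each element of $E$. We identify $1\to o$ with $o$. A term over the signature becomes a term of $\mathcal L$ by reading each letter $a$ as $\lambda z.\,a\cdot z$.

**Definition 4.2.** Let $w,w':W$ be data terms. Their free variables outside $\Delta$ are called *parameters*. The equation $w=w'$ *holds over* $\Delta$ if it is true in the free group $F(\Delta)$ whenever the parameters are replaced by data terms whose free variables lie in $\Delta$.

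**Theorem 4.3.** Given closed terms $M,N$ of the same type over $(\Delta,E)$, one can compute finitely many tuples $(w,e,w',e')$, with $w,w':W$ data terms and $e,e'\in E$, such that the following are equivalent:

- $M\approx N$ over $(\Delta,E)$;
- for each tuple, $e=e'$ and $w=w'$ holds over $\Delta$.

The terms $w,w'$ are product-free and contain no letters other than those of $M$ and $N$.

*Proof.* Uncurry $M$ and $N$ to type $A\to o$, and let $s,r$ witness $A\lhd U$ as in Theorem 3.6. A *template* is a tuple $\theta:U$ in which each component is either $\mathsf{ret}_i\,\alpha$ or $\lambda y\,\vec k.\,(\alpha\,y)\cdot e$ with $e\in E$. Each component has its own parameter $\alpha$. There are finitely many templates. For each of them, Lemma 3.2 computes
$$M(r\,\theta)\doteq w\cdot e,\qquad N(r\,\theta)\doteq w'\cdot e' .$$
Letters absent from $M$ and $N$ can be left out of the context when doing so.

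Assume the second condition, and let $Q:A$ be closed over the signature. By (1), we have $s\,Q\doteq\theta\sigma$ for some template $\theta$ and some substitution $\sigma$ of the parameters as in Definition 4.2. Since $r(s\,Q)\sim Q$, we get $M\,Q\doteq w\sigma\cdot e$ and $N\,Q\doteq w'\sigma\cdot e'$. Evaluate in $F(\Delta)$, sending the elements of $E$ to distinct points $(1,n)$. The normal forms of $M\,Q$ and $N\,Q$ are words followed by an element of $E$, and they have the same value. They are therefore equal.

Conversely, assume $M\approx N$, and fix $\theta$ and $\sigma$. At least one $\sigma$ exists, since every data type has a closed data term. Let $G$ be a finite quotient of $F(\Delta)$, and put $T:=r(\theta\sigma)$. The components of $T^\circ$ normalize to closed terms over the signature, so $M\,T^\circ=_{\beta\eta}N\,T^\circ$. By Lemma 4.1, $M\,T$ and $N\,T$ have the same value over $G$, with $E$ interpreted as above. Thus $e=e'$, and $w\sigma=w'\sigma$ in $G$. Free groups are residually finite, so $w\sigma=w'\sigma$ in $F(\Delta)$.

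Finally, each data type is βη-isomorphic to a product of product-free types. Splitting the parameters accordingly and normalizing removes all products. ∎

When $\Delta$ is empty, the free group is trivial and only the tests $e=e'$ remain. This recovers Padovani's theorem that $\approx_{C_1}$ is decidable.

## 5 Higher-order identities in finite algebras

We now let parameters range over whole set models. We treat two settings together.

- In the *group setting*, terms are product-free data terms, and a model is given by a group.
- In the *ring setting*, $W$ carries the operations of a commutative ring. There is also a base type $I$ of *indices* and a constant $\int:(I\to W)\to W$. A model is given by a commutative ring $K$, a finite set $I$ and weights $\mu_i\in K$, with $\int h=\sum_{i\in I}\mu_i\,h(i)$. We write $\int_i t$ for $\int(\lambda i.\,t)$.

A *value type* has the form $\tau_1\to\dots\to\tau_k\to W$, where $k\ge 0$ and each $\tau_j$ is a value type or $I$. Free variables are required to have a value type or type $I$.

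**Theorem 5.1.** In each setting there is an algorithm which accepts or rejects any pair of terms $t,t':W$, with the following guarantees.

- *Groups.* An accepted pair is equal in every model and environment. A rejected pair differs in some environment over an alternating group $\mathfrak A_n$ with $n\ge5$.
- *Rings.* For all large enough primes $p$, an accepted pair is equal in every model and environment over $\mathbb F_p$. A rejected pair differs in some model and environment over some $\mathbb F_p$.

*Proof.* A long normal form of type $W$ is built by the algebraic operations and $\int$ from *atoms* $x\,a_1\cdots a_k$. Here $x$ is a variable, and each $a_j$ is an index variable or a term $\lambda\vec y.\,t_j$ with $t_j:W$.

*The algorithm.* Two atoms *match* if they have the same head and the same index arguments, and the algorithm accepts each pair of corresponding bodies $t_j$. For these recursive calls, the bound variables $\vec y$ receive the same fresh names on both sides.

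In the group setting, view $t^{-1}t'$ as a group word in its outermost atoms. Accept if the word freely reduces to $1$ once matching atoms are identified.

In the ring setting, use distributivity and the linearity of $\int$ to write
$$t-t'=\sum_{k=0}^d\int_{i_1}\!\cdots\int_{i_k}S_k ,$$
where $i_1,\dots,i_d$ are distinct fresh variables and each $S_k$ is an integer polynomial in atoms. Let $\widehat S_k$ be the sum of the $k!$ terms obtained from $S_k$ by permuting $i_1,\dots,i_k$. Accept if every $\widehat S_k$ becomes the zero polynomial once matching atoms are identified.

Each recursive call lowers the nesting depth of atoms, so the algorithm terminates.

*Accepted pairs.* By induction, matching atoms have the same value in all environments. This settles the group setting. In the ring setting, it shows that each $\widehat S_k$ vanishes identically. Finite sums commute, so
$$k!\int_{i_1}\!\cdots\int_{i_k}S_k=\int_{i_1}\!\cdots\int_{i_k}\widehat S_k=0 .$$
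It suffices to take $p$ larger than every $d$ met during the run.

*A generic environment.* Let $\mathcal V$ be the finite set consisting of the free variables of the input and all the fresh variables chosen during the run. Interpret $I$ as the set of index variables in $\mathcal V$. Let $\mathbb A$ be the free group, or the free commutative ring, on a countably infinite set of generators.

We define an environment $\rho$ on $\mathcal V$ by induction on types. Put $\rho(i):=i$ for index variables, and
$$\rho(x)(a_1,\dots,a_k):=H_x(\text{table of }a_1,\dots,a_k).$$
The *table* lists the index arguments and, for every other $a_j$, the values $a_j(\rho(\vec y))\in\mathbb A$ for all well-typed tuples $\vec y$ from $\mathcal V$. There are countably many tables. We can therefore choose the maps $H_x$ to be injective, with pairwise disjoint images consisting of generators. We take the weights $\mu_i$ to be further distinct generators, outside these images.

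We claim that every pair met during the run whose terms have equal values in $\rho$ is accepted. Proceed by induction on depth. Two compared atoms with equal values have the same head and the same table. Their corresponding bodies then have equal values, so the atoms match.

Values of atoms are free generators, so the claim follows in the group setting. In the ring setting, view the value of $t-t'$ as a polynomial in the weights. The coefficient of $\mu_{i_1}\cdots\mu_{i_k}$ is exactly the value of $\widehat S_k$. If it vanishes, then $\widehat S_k$ is the zero polynomial once atoms of equal value are identified, and hence once matching atoms are identified. This proves the claim.

*Rejected pairs.* By the claim, a rejected pair has distinct values in $\rho$. Unfolding $\rho$ and $\int$ along the normal forms turns $t$ and $t'$ into finite first-order expressions in the algebraic operations, the $H_x$, the indices and the weights. This unfolding does not depend on the algebra or on the choice of the $H_x$ and $\mu_i$.

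Let $S\subseteq\mathbb A$ be the finite set of values of their subexpressions. There is a homomorphism $q:\mathbb A\to\mathbb B$, injective on $S$, with $\mathbb B$ of the required form. For groups, use residual finiteness and embed the finite quotient in an alternating group. For rings, evaluate at an integer point separating the polynomials in $S$, and reduce modulo a large prime.

Over $\mathbb B$, take the weights $q(\mu_i)$. Put $H'_x(q(T)):=q(H_x(T))$ for the tables $T$ whose algebra entries lie in $S$, and extend $H'_x$ arbitrarily. In the environment built from the $H'_x$, the values of $t$ and $t'$ are the images under $q$ of their values in $\rho$. They are therefore distinct. ∎

## 6 From words to finite simple groups

Maurer and Rhodes [9] proved that, for a finite simple non-abelian group $G$, every function $G^k\to G$ is given by a group word in its arguments and in constants from $G$. This extends to higher types.

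**Lemma 6.1.** In the set model of such a group $G$, every element of a product-free data type is denoted by a data term with constants from $G$.

*Proof.* We use induction on the type $\tau_1\to\dots\to\tau_k\to W$. An element $F$ of this type is a function of the finitely many group elements $h_j(\vec y)$, where $h_1,\dots,h_k$ are its arguments and $\vec y$ ranges over all argument tuples for $h_j$. These tuples are definable by induction. The function is a group word by [9]. ∎

**Theorem 6.2.** Extensional equality is decidable over every unary signature with at least two letters, and in particular over $C_3$.

*Proof.* Adding two new letters does not change whether $M\approx N$. Indeed, suppose that arguments using them give different results, and consider the first position where the results differ. Since there are at least two old letters, we can replace each new letter by an old one while keeping the two symbols at this position distinct.

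We may thus assume that $\Delta$ has two letters which occur in neither $M$ nor $N$. By Theorem 4.3, it suffices to decide whether an equation $w=w'$ without these two letters holds over $\Delta$. Run the group algorithm of Theorem 5.1. If it accepts, the equation holds.

If it rejects, some environment over some $\mathfrak A_n$ with $n\ge 5$ separates $w$ from $w'$. Send the two unused letters to two generators of $\mathfrak A_n$. By Lemma 6.1, the values of the parameters are denoted by data terms in these two letters. The resulting instance of the equation fails in $\mathfrak A_n$, and hence in $F(\Delta)$. ∎

## 7 From numerals to finite fields

With one letter, the free group is $\mathbb Z$. We write it additively and treat the letter as a constant $1:W$. Definable first-order functions are now affine, so set models contain too many elements. We first describe the definable elements modulo a prime $p$, and then parametrize them uniformly in $p$.

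#### The affine model

Let $\mathcal D_p$ be the following category. An object is a pair $(D,L)$ of a finite $\mathbb F_p$-vector space and a subspace. A morphism $(D,L)\to(D',L')$ is a function $F:D\to D'$ such that, for each $h\in D$, the map $l\mapsto F(h+l)-F(h)$ is a linear map from $L$ to $L'$.

**Lemma 7.1.** The category $\mathcal D_p$ is cartesian closed. Products are componentwise. The exponential from $(D,L)$ to $(D',L')$ is the space of all morphisms, with the subspace of those that take values in $L'$ and are constant on each coset of $L$.

The proof is in Appendix C. Interpret $W$ as $(\mathbb F_p,\mathbb F_p)$, so that $0,1,+,-$ are morphisms. Each product-free data type $\tau=\tau_1\to\dots\to\tau_k\to W$ then denotes a pair $(D_\tau,L_\tau)$. Put $D_{\vec\tau}=\prod_jD_{\tau_j}$ and $L_{\vec\tau}=\prod_jL_{\tau_j}$. After uncurrying:

- $D_\tau$ consists of the functions $D_{\vec\tau}\to\mathbb F_p$ that are affine on each coset of $L_{\vec\tau}$;
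- $L_\tau$ consists of those that are constant on each coset.

An affine function on a coset extends to the whole space. Moreover, evaluations span the dual of any space of functions on a finite set. Hence $F\in D_\tau$ if and only if, on each coset $C$, it can be written
$$F(\vec h)=a_C+\sum_{j}\sum_{\vec y}r_{C,j,\vec y}\ h_j(\vec y), \tag{2}$$
where the coefficients lie in $\mathbb F_p$ and $\vec y$ ranges over the argument tuples for $h_j$.

**Lemma 7.2.** Every element of $D_\tau$ is denoted by a closed term over $0,1,+,-$.

*Proof.* We prove at the same time that each coset $C$ of $L_\tau$ has a definable *selector* $\chi_C:\tau\to W\to W$. This means that $\chi_C\,h\,x$ is $x$ if $h\in C$, and $0$ otherwise. Selectors for tuples are obtained by composition. We use induction on $\tau$.

An element $F$ is the sum, over the cosets $C$ of $L_{\vec\tau}$, of $\chi_C\,\vec h$ applied to the right side of (2). The tuples $\vec y$ are definable by induction, and multiplication by a fixed coefficient is repeated addition. So $F$ is definable.

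The coset of $F$ modulo $L_\tau$ is characterized by the finitely many slopes
$$\delta_{\vec h,\vec l}(F):=F(\vec h+\vec l)-F(\vec h)\qquad(\vec h\in D_{\vec\tau},\ \vec l\in L_{\vec\tau}).$$
Each $l_j$ is constant on cosets, so the map $x\mapsto x\,l_j$ is definable from selectors at smaller types. Therefore
$$(F,x)\longmapsto F(\vec h+x\,\vec l)-F(\vec h)=\delta_{\vec h,\vec l}(F)\,x$$
is definable. By adding and composing such maps, we can multiply $x$ by any polynomial in the slopes of $F$. The polynomial $\prod_\delta\big(1-(\delta(F)-\delta(F_0))^{p-1}\big)$ gives the selector of the coset of $F_0$. ∎

#### A second squeezing

Define closed terms $h\mapsto h^\flat$ of type $\tau\to\tau$ by induction on $\tau$:
$$h^\flat:=\lambda y_1\dots y_k.\ h\,y_1\cdots y_k-h\,y_1^\flat\cdots y_k^\flat .$$
In $\mathcal D_p$, the element $h^\flat$ lies in $h+L_\tau$ and depends only on this coset. Indeed, by induction, the subtracted function is constant on cosets, and it equals $h$ when $h\in L_\tau$. The assertion follows because $h\mapsto h^\flat$ is linear.

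The number of summands in (2) grows with $p$. The constant $\int$ lets us express these sums by a single term of the ring setting. Define types
$$\mathrm{Arg}_\tau:=\prod_j\mathrm{Par}_{\tau_j},\qquad \mathrm{Par}_\tau:=\Big(\prod_j(\mathrm{Arg}_{\tau_j}\to W)\Big)\to W\times\Big(I\to\prod_j(W\times\mathrm{Arg}_{\tau_j})\Big).$$
We squeeze $\tau$ between two closed terms
$$\mathrm{Par}_\tau\xrightarrow{\ \mathsf{gen}\ }\tau\xrightarrow{\ \mathsf{tab}\ }(\mathrm{Arg}_\tau\to W),$$
defined by mutual induction on $\tau$:
$$\mathsf{tab}\ h\ \langle\pi_1,\dots,\pi_k\rangle:=h\,(\mathsf{gen}\,\pi_1)\cdots(\mathsf{gen}\,\pi_k),\qquad \mathsf{gen}\ \pi\ \vec h:=a+\int_i\ \sum_j r_j(i)\ \mathsf{tab}\,h_j\,(\eta_j(i)).$$
Here $a$, $r_j$ and $\eta_j$ are read off from
$$\pi\,\langle\mathsf{tab}\,h_1^\flat,\dots,\mathsf{tab}\,h_k^\flat\rangle=\big\langle a,\ \lambda i.\,\langle r_j(i),\eta_j(i)\rangle_j\big\rangle .$$
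These types and terms do not depend on $p$.

Fix a model of the ring setting over $\mathbb F_p$. Let $\Vdash$ now denote the logical relation between this model and $\mathcal D_p$, at product-free data types, which is equality at $W$.

**Lemma 7.3.** There are maps $\pi\mapsto[\pi]$ from the elements of type $\mathrm{Par}_\tau$ to $D_\tau$ such that $\mathsf{gen}\,\pi\Vdash[\pi]$. If all weights are $1$ and $I$ is large enough in terms of $p$ and $\tau$, then this map is onto.

*Proof.* We use induction on $\tau$, extending $[-]$ componentwise to tuples. For $\vec d\in D_{\vec\tau}$, let $O(\vec d)$ be the tuple of the functions $\eta\mapsto d_j^\flat([\eta])$. It depends only on the coset of $\vec d$. Read $a,r_j,\eta_j$ off from $\pi(O(\vec d))$, and put
$$[\pi](\vec d):=a+\sum_{i\in I}\mu_i\sum_jr_j(i)\ d_j([\eta_j(i)]).$$
This has the form (2), so $[\pi]\in D_\tau$.

If $\vec h\Vdash\vec d$, then $h_j^\flat\Vdash d_j^\flat$ by the fundamental lemma. By induction, $\mathsf{tab}\,h_j\,\eta=d_j([\eta])$ and $\mathsf{tab}\,h_j^\flat\,\eta=d_j^\flat([\eta])$. Hence $\mathsf{gen}\,\pi\,\vec h=[\pi](\vec d)$, as required.

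Now let the weights be $1$ and let $I$ be large. By induction, every argument tuple for $d_j$ has the form $[\eta]$. So $O(\vec d)$ determines each $d_j^\flat$, and therefore the coset of $\vec d$. We can thus choose $a,r_j,\eta_j$ separately for each coset. Once $I$ is large enough to list the tuples $\vec y$, every expression (2) is obtained, by padding with zero coefficients. ∎

**Theorem 7.4.** Extensional equality is decidable over every unary signature with one letter, and in particular over $C_2$.

*Proof.* By Theorem 4.3, it suffices to decide whether an equation $w=w'$ holds over one letter. Replace each parameter $\alpha:\tau$ by $\mathsf{gen}\,\pi_\alpha$, with $\pi_\alpha:\mathrm{Par}_\tau$ a new variable. The type $\mathrm{Par}_\tau$ is βη-isomorphic to a product of value types. After splitting the new variables and normalizing, we obtain a pair $t,t'$ to which the ring algorithm of Theorem 5.1 applies.

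By the fundamental lemma, the values of $t$ and $t'$ in a model over $\mathbb F_p$ are those of $w$ and $w'$ in $\mathcal D_p$ under $\alpha\mapsto[\pi_\alpha]$.

Suppose that the algorithm accepts. By the surjectivity in Lemma 7.3, $w=w'$ is true in all environments of $\mathcal D_p$ for all large $p$. The two integers given by any closed instance are then congruent modulo all large primes, so they are equal.

Suppose that it rejects. Then some environment of some $\mathcal D_p$ separates $w$ from $w'$. By Lemma 7.2, this environment is denoted by closed terms. The resulting instance fails modulo $p$, and hence in $\mathbb Z$. ∎

## 8 Words with bound letters

Over $C_4$, an argument can mark each function that it passes with a fresh letter. We show that every difference between two normal forms is then visible as soon as a computation reaches it.

**Theorem 8.1.** Extensional equality is decidable over $C_4$.

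*Proof.* Let $M,N$ be closed long normal forms of the same type. Traverse them together, giving the same names to corresponding bound variables and distinct names to different binders. At each outermost position $u$ of type $o$ where the heads differ, cut off the subterms $M_u$ and $N_u$ and put $d_u\,\vec y$ in their place. Here $d_u$ is a new variable, and $\vec y$ lists the bound variables in scope.

Call the resulting term $Z$. Substituting $\lambda\vec y.\,M_u$ for each $d_u$ gives back $M$, and likewise for $N$.

Write $|T|$ for $T[\Phi:=\lambda h.\,h(\lambda z.z)]$. Let $Z_c$ and $Z_d$ be obtained from $|Z|$ by replacing all the $d_u$ by constant functions with value $c$ and $d$ respectively. Since $\approx_{C_1}$ is decidable, it suffices to prove
$$M\approx_{C_4}N\iff Z_c\approx_{C_1}Z_d .$$

*Reaching a difference.* Consider a long normal form of type $o$ over $C_4$ whose free variables are among the $d_u$. It is a *chain* of nodes $\Phi(\lambda a.\,-)$ and $a(-)$, followed by $c$ or by a term $d_u\vec V$. Say that closed arguments $\vec Q$ *reach a difference* if $Z\,\vec Q$ ends in the second way.

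The operation $|-|$ erases the chain and keeps the head of what follows it. So $\vec Q$ reaches a difference if and only if $|\vec Q|$ does. For $\vec Q$ over $C_1$, the terms $Z_c\vec Q$ and $Z_d\vec Q$ differ exactly when $|Z|\,\vec Q$ has some $d_u$ as its head. This condition is unchanged if $d$ is replaced by $c$ in $\vec Q$. Hence the following are equivalent:

- $Z_c\not\approx_{C_1}Z_d$;
- some arguments over $C_4$ reach a difference;
- some arguments over $\{c\}$ reach a difference.

If no arguments reach a difference, then the normal form of $Z\,\vec Q$ never contains a $d_u$. Thus $M\approx_{C_4}N$.

*Making the difference visible.* Suppose that long normal forms $Q_1,\dots,Q_m$ over $\{c\}$ reach a difference. For a long normal form $Q=\lambda\vec z.\,t$ and a variable $a:o\to o$, define $Q^a:=\lambda\vec z.\,a(\tilde t)$, where
$$\tilde c:=c,\qquad \widetilde{z\,R_1\cdots R_k}:=\Phi(\lambda a_1.\cdots\Phi(\lambda a_k.\ z\,R_1^{a_1}\cdots R_k^{a_k})).$$
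Put
$$T:=\Phi(\lambda a_1.\cdots\Phi(\lambda a_m.\ Z\,Q_1^{a_1}\cdots Q_m^{a_m})).$$
Since $|T|=_{\beta\eta}|Z|\,\vec Q$, the normal form of $T$ is a chain followed by some $d_u\vec V$.

We compute this chain by head reduction. Call *names* the variables bound by the part of the chain produced so far. Define two kinds of terms by mutual induction.

- A *right closure with tag $a$* is a term $Q^a\theta$. Here $a$ is a name, $Q$ is one of the $Q_j$ or an argument occurring in one of them, and $\theta$ maps the free variables of $Q$ to left closures.
- A *left closure* is a term $S\sigma$. Here $S$ is a subterm of $Z$, and $\sigma$ maps the bound variables in scope at $S$ to names or right closures with pairwise distinct tags. The tag of a name is the name itself.

After the first $m$ nodes of the chain, the remaining term reduces to a left closure of type $o$. From then on, it reduces at each stage to such a closure or to a term $\tilde t\theta$ with $\theta$ as above. The cases are as follows.

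- If the head of $S$ is mapped to a name, that name is output, and we continue with its argument under $\sigma$.
- If the head of $S$ is mapped to a right closure, its tag is output. We continue with its body, binding its variables to left closures.
- If $S=\Phi(\lambda y.\,S')$, a fresh name is bound, and $\sigma$ is extended by this name.
- If $t=z\,R_1\cdots R_k$, fresh names $a_1,\dots,a_k$ are bound. We enter the left closure $\theta(z)$ and extend its substitution by the $R_j^{a_j}\theta$.

Whenever a substitution $\sigma$ is extended, the added tags are fresh, so its tags stay distinct. By normalization the process stops, and it does so at a left closure $(d_u\vec y)\sigma$.

Now substitute for the variables $d_u$ so as to recover $M$, or $N$. The chain is unchanged. The next head is the tag of $\sigma(y)$ if the head of $M_u$, or $N_u$, is a variable $y$. Otherwise it is the constant at the head of that subterm. The heads of $M_u$ and $N_u$ differ and the tags are distinct, so the two results differ. By Theorem 2.3(1), $M\not\approx_{C_4}N$. ∎

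**Corollary 8.2.** Equality is decidable in each of the five canonical term models. For every signature $\Sigma$, the relation $\approx_\Sigma$ is decidable on constant-free terms.

*Proof.* Combine Theorems 6.2, 7.4 and 8.1 with the decidability of $\approx_{C_1}$ and with Theorem 2.3(2, 3). ∎

## 9 Conclusion and future perspectives

The three intermediate term models have decidable equality at all types. For words and numerals, squeezing replaces the quantification over all arguments by finitely many templates. Finite quotients then allow us first to use inverses and next to define every value of the parameters. For bound letters, the problem reduces to the model with two constants.

Several questions remain. The flat types of Theorem 3.6 grow quickly, and we have not determined the complexity of the problem at a fixed order. For signatures that are neither unary nor canonical, Corollary 8.2 covers only terms in which the constants do not occur. Finally, our algorithms pass through auxiliary calculi, and it would be useful to extract from them axiomatizations of $\approx_{C_2}$ and $\approx_{C_3}$ within the simply typed λ-calculus itself.

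## A Evaluation in basic contexts

**Proof of Lemma 3.2.** Let $\Gamma,x:P\vdash t:o$ be a long normal form. Its arguments of data type are data terms: any head producing $W$ is a data variable or a group operation, and takes only data arguments.

Write $t^j$ for $t[x:=\lambda y\,\vec k.\,j\,y]$. By induction on $t$, we compute data terms $w,u$ satisfying one of the following:

- (a) $t\doteq w\cdot k\,u$, for an exit variable $k$ of $\Gamma$;
- (b) $t^j\doteq w\cdot j\,u$.

Case (b) will arise only if $x$ occurs in $t$, so this proves both parts of the lemma.

If $t=k\,u$, then (a) holds with $w=1$. If $t$ has head $x$ and first argument $u$, then (b) holds with $w=1$. If $t=w'\cdot t'$, multiply the result for $t'$ on the left by $w'$.

The remaining case is $t=\mathsf{test}\,(\lambda y\,\vec k.\,t_0)\,v\,(\lambda\varphi.t_1)\cdots(\lambda\varphi.t_n)$. Apply the induction hypothesis to $t_0$ with the basic context $\Gamma,y,\vec k$.

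- If $t_0\doteq w\cdot k_i\,u$, the tested procedure is $\mathsf{ret}_i(\lambda y.\langle w,u\rangle)$. Thus $t\doteq t_i[\varphi:=\lambda y.\langle w,u\rangle]$. Apply the induction hypothesis to $t_i$, and then perform this substitution in the result.
- If $t_0\doteq w\cdot k\,u$ with $k\in\Gamma$, the procedure is escaping. Thus $t\doteq(w\cdot k\,u)[y:=v]$.
- If $t_0^j\doteq w\cdot j\,u$, the procedure tested in $t^j$ is escaping. Thus $t^j\doteq(w\cdot j\,u)[y:=v]$. ∎

## B Retractions

**Proof of Lemma 3.4.** The usual induction on types shows that $\sim$ is symmetric and transitive, is preserved by extending the context, and is invariant under $\doteq$ on either side.

Suppose that $\sim$ equals $\doteq$ at $A$ and at $B$, and that basic contexts allow variables of type $A$. Applying terms to a fresh variable shows that the two relations agree at $A\to B$. They therefore agree at data types, then at exit types, and then at procedure types.

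It follows that the variables of a basic context are related to themselves. So are the constants, since $\sim$ equals $\doteq$ at all their argument and result types. By the fundamental lemma, every term in a basic context is related to itself. Hence $\sim$ is an equivalence relation that contains $\doteq$ and is compatible with application.

Witnesses for $\lhd$ can now be composed and paired, and βη-isomorphisms are witnesses. For arrows, take $h\mapsto s_B\circ h\circ r_A$ and $h\mapsto r_B\circ h\circ s_A$. If $h\sim h'$ and $a\sim a'$, then $r_B(s_B(h(r_A(s_A\,a))))\sim h'\,a'$, as required. ∎

## C The affine category

**Proof of Lemma 7.1.** Morphisms are closed under composition, pairing and pointwise linear combinations. It remains to check currying.

Let $F:D_1\times D_2\to D'$ be a function. The increment $F(h_1+l_1,h_2+l_2)-F(h_1,h_2)$ equals
$$\big(F(h_1+l_1,h_2+l_2)-F(h_1,h_2+l_2)\big)+\big(F(h_1,h_2+l_2)-F(h_1,h_2)\big).$$
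Hence $F$ is a morphism if and only if two conditions hold. First, it is a morphism in each argument separately. Second, its increment in the first argument is unchanged when the second argument is translated by an element of $L_2$. Together, these conditions say exactly that $h_1\mapsto F(h_1,-)$ is a morphism into the stated exponential. ∎
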